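# Near-optimal coded caching beyond the Cartesian product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Cheng, Wan and Caire construct coded caching schemes for $K$ users with memory ratio $z/q$, load $(q-z)/z$ and subpacketization $z\binom qz^{K/q}$. We reduce the subpacketization exponentially, at the same load, for every reduced fraction with $2\le z\le q-2$. For the remaining fractions we prove that no placement delivery array has a smaller exponent. We also show that, at every memory ratio, asymptotically optimal load needs only quasi-polynomial subpacketization, and that giving up slightly more than $K^{1/3}$ units of gain already makes the subpacketization subexponential.

## 1. Setting and previous results

A *placement delivery array* (PDA) [3] is an $F\times K$ array filled with stars and $S$ distinct symbols, subject to two conditions:

- Every column has the same number $Z$ of stars.
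- If distinct cells $(x,k)$ and $(x',k')$ hold the same symbol, then $(x,k')$ and $(x',k)$ are stars.

A PDA gives a coded caching scheme for $K$ users with subpacketization $F$, memory ratio $\mu=Z/F$ and load $R=S/F$. We call it *regular* if all rows have equally many stars and all symbols occur equally often. Put
$$t=K\mu,\qquad g=\frac{K(1-\mu)}{R},\qquad R^*=\frac{1-\mu}{\mu}.$$
The number $g$ is the *gain*, and $R=R^*$ means $g=t$. Always $g\le t+1$. For integer $t$, the Maddah-Ali–Niesen scheme [2] attains $g=t+1$ with $F=\binom Kt$. Thus $R^*$ is the limit of the optimal load as $K\to\infty$.

Unless stated otherwise, $\mu=z/q\in(0,1)$ is in lowest terms, and implied constants may depend on $\mu$.

**Load $R^*$.** The Cartesian product theorems of [1] turn a fixed base PDA into a family with constant load and $F$ exponential in $K$. Their principal application (Scheme C, [1, Theorem 4]) has
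$$K=mq,\qquad R=R^*,\qquad F=z\binom qz^{m}\qquad(m\ge2).\tag{1}$$
For $2\le z\le q-2$, this is the best result I know at this load; see [4, 5] for recent comparisons. For $z\in\{1,q-1\}$, the partition PDAs of Yan, Cheng, Tang and Chen [3] have $F=zq^{m-1}$. Outside the PDA class, coded placement gives a smaller exponent at $\mu=1/q$ [6].

**Larger loads.** The schemes of [4, 7] reach $F=\exp(O(K^{1/h}))$ for fixed $h\ge2$, at loads exceeding $R^*$ by a constant factor. Linear $F$ is possible if the load grows with $K$ [8].

Goel, Kapralov and Khanna [10], extending Fischer et al. [9], construct bipartite graphs on $n+n$ vertices with $n^{\Omega(1/\log\log n)}$ induced matchings of size $(1/2-\delta)n$; see also [11]. Read as PDAs, these have $\mu=1/2+\delta$, $R\le1$ and $F=K^{O_\delta(\log\log K)}$.

**Lower bounds.** Regular PDAs with $g=t+1$ need $F\ge\binom Kt$ [3]. At load $R^*$, the exponential lower bound I know concerns $\mu=1/2$. Fox, Huang and Sudakov [12] prove that if an $n$-vertex graph decomposes into $K$ induced matchings of size $n/4$, then $K\le(6+o(1))\log_2n$. Hypercubes give $K=2\log_2 n$, and [12] obtains the constant $2$ for regular graphs.

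## 2. New results

Define $E$ on the rationals in $[0,1]$ by $E(0)=0$, $E(1-\mu)=E(\mu)$ and
$$E(\mu)=\mu\ln r+\frac1rE(1-r\mu),\qquad r=\lfloor1/\mu\rfloor,\quad 0<\mu\le\tfrac12.\tag{2}$$
The recursion terminates because it replaces the numerator $z$ by $q\bmod z$.

**Theorem 1 (same load, smaller exponent).** For every $K$ there is a PDA with memory ratio $\mu$, load at most $R^*$ and $F=O(e^{KE(\mu)})$. Moreover,
$$E(z/q)<\frac1q\ln\binom qz\qquad\text{whenever }2\le z\le q-2.$$
Uniformly in $\mu$, this PDA satisfies $F\le z(qK)^{1+\log_2K}e^{KE(\mu)}$. If $K$ is divisible by the product of the integers $r$ arising in (2), it is regular, with $R=R^*$ and $F=ze^{KE(\mu)}$.

For example:

| $\mu$ | $K$ | $R$ | $F$ in [1] | $F$ here |
|---|---|---|---|---|
| $2/5$ | $10m$ | $3/2$ | $2\cdot100^m$ | $2\cdot80^m$ |
| $3/7$ | $14m$ | $4/3$ | $3\cdot1225^m$ | $3\cdot448^m$ |
| $4/9$ | $18m$ | $5/4$ | $4\cdot15876^m$ | $4\cdot2304^m$ |

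**Theorem 2 (almost the same load, subexponential size).** Let $K\ge3$.

(a) For $0<\varepsilon\le1/2$ there is a PDA with memory ratio $\mu$, load at most $(1+\varepsilon)R^*$ and
$$\ln F=O\big(\varepsilon^{-2}\ln K\cdot\ln(\varepsilon^{-1}\ln K)\big).$$

(b) For $K^{1/3}\le d\le K^{1/2}$ there is a PDA with memory ratio $\mu$, gain at least $t-d$ and
$$\ln F=O\big((K/d)^{3/2}\ln(2d^3/K)\big).$$
In particular, $F=e^{o(K)}$ whenever $d/K^{1/3}\to\infty$.

Taking $\varepsilon=1/\ln\ln K$ gives asymptotically optimal load with $F=K^{O((\log\log K)^3)}$, in place of the exponential in (1).

Every fixed load above $R^*$ can be beaten with $F=K^{O(\log\log K)}$. For large $K$, this improves both the load and the subpacketization of every family of load above $R^*$ that [1] produces, whatever the base PDA. The same holds for the families of [4, 7] mentioned above.

Near $\mu=1/2$, the order $K^{O(\log\log K)}$ already follows from [10]. Part (a) obtains it at every memory ratio. To my knowledge, part (b) is new even at $\mu=1/2$.

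For the converse, put $L(\mu)=\max\{\mu\ln\frac1\mu,\ (1-\mu)\ln\frac1{1-\mu}\}$.

**Theorem 3 (converse).** Consider any PDA with memory ratio $\mu$.

(a) If $R\le R^*$, then $\ln F\ge KL(\mu)-O(\sqrt K)$.

(b) If it is regular and $R=R^*$, then $F\ge\mu e^{KL(\mu)}$.

(c) If $R\le(1+\varepsilon)R^*$ with $0<\varepsilon\le1$, then $\ln F\ge c\min\{K,1/\varepsilon\}-O(1)$, where $c=c(\mu)>0$.

Hence **the exponent in (1) is optimal among PDAs if and only if $z\in\{1,q-1\}$**. For these $z$, part (b) reads $F\ge zq^{K/q-1}$. So the partition PDAs have exactly the minimum subpacketization among regular PDAs of their load.

The converse also replaces the constant $6$ of [12] by the sharp constant.

**Corollary 4.** If the edges of an $n$-vertex graph split into $K$ induced matchings of size $n/4$, then $K\le2\log_2n+O(\sqrt{\log n})$.

*Proof.* In cell $(x,k)$ write the partner of vertex $x$ in the $k$th matching, or a star if there is none. The matchings are induced and edge-disjoint, so this is a PDA. It has $F=n$, $\mu=1/2$ and $R\le1$. Apply Theorem 3(a). ∎

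## 3. From weights to arrays

Attach to each row of a PDA the set $X\subseteq[K]$ of its starred columns. Attach to each symbol the set $Y\subseteq[K]$ of columns in which it occurs. Column $k$ is then a bijection between the rows with $k\notin X$ and the symbols with $k\in Y$, and every matched pair satisfies
$$Y\setminus X=\{k\}.\tag{3}$$

Both constructions use a fractional form of this structure. Call a pair $(a,b)$ of nonnegative functions on $2^{[K]}$ *feasible* if, for each $k$, there is a nonnegative function $f_k$, supported on pairs satisfying (3), with
$$\sum_Yf_k(X,Y)=a(X)\quad(k\notin X),\qquad\sum_Xf_k(X,Y)\le b(Y).$$
Feasibility is preserved by scaling the pair, decreasing $a$, or increasing $b$.

**Lemma 5.** Let $(a,b)$ be feasible.

(i) If $a$ and $b$ are integer-valued, there is an array satisfying the second PDA condition that has $a(X)$ rows with star set $X$ and at most $\sum_Y b(Y)$ symbols.

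(ii) Suppose $\sum_X a(X)=1$, $\sum_{X\ni k}a(X)\le\mu$ for all $k$, and $|\operatorname{supp}a|+|\operatorname{supp}b|\le T$. Then for every positive multiple $F$ of $q$ there is an $F$-row PDA with memory ratio $\mu$ and load at most $\sum_Yb(Y)+KT/F$.

*Proof.* (i) By integrality of network flows, each $f_k$ may be taken integer-valued. Create $a(X)$ rows of type $X$ and $b(Y)$ symbols of type $Y$. Use $f_k$ to fill the unstarred cells of column $k$ with distinct symbols.

Suppose a symbol of type $Y$ occupies distinct cells $(x,k)$ and $(x',k')$. Then $k'\in Y\setminus\{k\}$, so $(x,k')$ is a star by (3). By symmetry, so is $(x',k)$.

(ii) Apply (i) to $(\lfloor Fa\rfloor,\lceil Fb\rceil)$. To reach $F$ rows, add at most $|\operatorname{supp}a|$ rows filled with distinct new symbols. There are now at most $F\sum_Y b(Y)+KT$ symbols, and each column has at most $\mu F$ stars. Replace entries by stars until each column has exactly $\mu F$. This preserves the second PDA condition. ∎

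## 4. Proof of Theorem 1

### Balanced distributions

Call a distribution $\pi$ on $2^{[K]}$ *$\mu$-balanced* if every $k\in[K]$ satisfies two conditions:

- The random set contains $k$ with probability $\mu$.
- There is a coupling of $X\sim\pi(\cdot\mid k\text{ absent})$ and $Y\sim\pi(\cdot\mid k\text{ present})$ satisfying (3).

This is a version of the fractional matching property of Feder and Mihail's balanced matroids [13]. The point masses at $\emptyset$ and $[K]$ count as $0$-balanced and $1$-balanced.

If $\pi$ is $\mu$-balanced, then $(\pi,R^*\pi)$ is feasible: let $f_k$ be $1-\mu$ times the coupling. Suppose $D\pi$ is integer-valued. Lemma 5(i), applied to $(zD\pi,(q-z)D\pi)$, gives a PDA with memory ratio $\mu$ and
$$F=zD,\qquad R\le R^*.\tag{4}$$
Here $f_k$ saturates every $Y\ni k$, so each symbol of type $Y$ occurs exactly $|Y|$ times.

Three operations preserve balance.

*Products.* The union of independent $\mu$-balanced sets on disjoint ground sets is $\mu$-balanced. Use the coupling in the factor containing $k$, and identical sets in the other factor.

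*Complements.* The complement of a $\mu$-balanced set is $(1-\mu)$-balanced, because $X^c\setminus Y^c=Y\setminus X$.

*Splitting by $r\ge2$.* Let $B\subseteq[n]$ be $\mu'$-balanced with $\mu'>0$. Choose independent uniform labels $c_i\in[r]$. Then $\{(i,c_i):i\in B\}$ is $(\mu'/r)$-balanced on $[n]\times[r]$.

The marginals are clear. To couple for $k=(i,c)$, split the event that $k$ is absent into two cases.

- If $i\in B$ and $c_i\ne c$, change $c_i$ to $c$.
- If $i\notin B$, apply the coupling for $i$ to $B$, set $c_i=c$, and keep all other labels.

In each case the result has the conditional law given that $k$ is present, and $k$ is the only new element.

### The construction

By complementation, assume $\mu\le1/2$. We define a $\mu$-balanced distribution $\pi_{K,\mu}$ recursively. If $K=0$ or $\mu=0$, take the empty set.

Otherwise put $r=\lfloor1/\mu\rfloor$ and $n=\lfloor K/r\rfloor$. Take $\pi_{n,1-r\mu}$, complement it, and split by $r$. This gives a $\mu$-balanced set on $rn$ points.

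On the $K-rn<r$ leftover points, independently choose a set that equals each singleton with probability $\mu$ and is otherwise empty. This set is $\mu$-balanced too. Let $\pi_{K,\mu}$ be the law of the union.

Let the nontrivial levels of the recursion have parameters $K_i,\mu_i,r_i$ for $1\le i\le\ell$. Then
$$\ell\le\min\{q,\,1+\log_2K\},\qquad 2\le r_i\le q,\qquad K_i\le \frac{K}{r_1\cdots r_{i-1}}.$$
By (2), $\sum_iK_i\mu_i\ln r_i\le KE(\mu)$.

Complementing and splitting do not change the largest deviation of the set's size from its mean. Each leftover block increases it by at most one. So the sets split at level $i$ have size at most $K_i\mu_i+\ell$.

Splitting at level $i$ therefore multiplies a common denominator of the probabilities by at most $r_i^{K_i\mu_i+\ell}$, and by $1$ if $K_i<r_i$. The leftover block multiplies it by at most $q$. We obtain a common denominator
$$D\le(qP)^\ell e^{KE(\mu)},\qquad P=\prod_{i:\,K_i\ge r_i}r_i\le\min\{K,q^q\}.$$
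With (4), this gives both general bounds on $F$.

Under the divisibility hypothesis there are no leftover points. Then $\pi_{K,\mu}$ is uniform on $e^{KE(\mu)}$ sets of size $t$. The PDA is regular with gain $t$ and $F=ze^{KE(\mu)}$.

### Comparison with (1)

We first show that, for integers $r\ge2$, $1\le w<z$ and $q=rz+w$,
$$Q:=\frac{\binom qz^r}{r^{rz}\binom qw}>1.\tag{5}$$

Fix $r$ and $w$, and increase $z$ by one. Since $q\ge2z+1$, Vandermonde's identity gives
$$\binom{q+r}{z+1}\ge\binom q{z+1}+r\binom qz\ge(r+1)\binom qz.$$
Also,
$$\binom{q+r}{w}\Big/\binom qw=\prod_{i=1}^r\Big(1+\frac w{rz+i}\Big)\le\Big(1+\frac1r\Big)^r.$$
So $Q$ does not decrease, and it suffices to treat $w=z-1$.

In that case put $c_z=\binom{(r+1)z}{z}$. Then $\binom qz=\frac r{r+1}c_z$ and $\binom q{z-1}=\frac1r\binom qz$, so
$$Q=\Big(\frac{r\,c_z}{r+1}\Big)^{r-1}r^{1-rz}.$$
This expression equals $1$ at $z=1$. Three terms of Vandermonde's identity give, for $z\ge1$,
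$$\frac{c_{z+1}}{c_z}\ge\frac{rz}{z+1}+(r+1)+\binom{r+1}2\frac z{rz+1}\ge2r+1.$$
Since $(2r+1)^{r-1}>2^{r-1}r^{r-1}\ge r^r$, the expression is strictly increasing in $z$. This proves (5).

Now fix $q$. We prove $qE(z/q)\le\ln\binom qz$ for all $0\le z\le q/2$, coprime to $q$ or not, by induction on $z$. The case $z=0$ is trivial. Otherwise write $q=rz+w$ with $0\le w<z$. By (2) and induction,
$$qE(z/q)\le z\ln r+\frac1r\ln\binom qw\le\ln\binom qz.$$
For $w=0$, the last step is $r^z\le\binom{rz}z$. For $w\ge1$, it is (5) and is strict.

If $z\ge2$ is coprime to $q$, then $w\ge1$. The symmetry $z\leftrightarrow q-z$ finishes the proof. ∎

## 5. Proof of Theorem 2

As in [9, 10], we give each user a direction in a space of low dimension. We move points by reflections, and we need only an *upper* bound on the inner products.

This one-sided condition is essential for part (b). Indeed, $K$ unit vectors whose inner products have absolute value at most $K^{-1/2}$ span at least $K/2$ dimensions.

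**Proposition 6.** There is $\varepsilon_0(\mu)>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $u_1,\dots,u_K\in\mathbb R^n$ be unit vectors with $\langle u_j,u_k\rangle\le\varepsilon$ for $j\ne k$. Then there is a PDA with memory ratio $\mu$, load at most $R^*+O(\varepsilon)$ and
$$\ln F\le\ln(K/\varepsilon)+O\big(n\min\{\ln(n/\varepsilon),\ \ln(2+K/n)\}\big).$$

*Proof.* Work in $\mathbb R^{n+1}$, with a unit vector $u_0$ orthogonal to all the $u_k$. Let $\gamma$ be standard Gaussian measure. Let $\Omega$ be the centred ball of radius $\Lambda=\sqrt{(n+1)/\varepsilon}$. Markov's inequality gives $\gamma(\Omega)\ge1-\varepsilon$.

Fix an $\varepsilon$-net of $\Omega$ with at most $(1+2\Lambda/\varepsilon)^{n+1}$ points. For $p\in\Omega$, let $\hat p$ be the nearest net point, with ties broken in a fixed order.

We will choose $\mu_0\in[\mu/2,\mu]$ below. Let $\theta$ be the number that a standard normal variable exceeds with probability $\mu_0$. Define affine functions
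$$\alpha_j(p)=\langle p,u_j\rangle-\theta\quad(0\le j\le K),$$
$$\beta_j=\alpha_j+\varepsilon\alpha_0,\qquad\beta'_j=\alpha_0+\varepsilon\alpha_j\quad(1\le j\le K).$$
Replacing $p$ by $\hat p$ changes $\beta_j$ and $\beta'_j$ by at most $2\varepsilon$. Put
$$X(p)=\{j:\beta_j(\hat p)>-2\varepsilon\ \text{ or }\ \beta_j'(\hat p)\le6\varepsilon\},\qquad Y(p)=\{j:\beta_j(\hat p)>2\varepsilon\}.$$
Let $\Omega^+=\Omega\cap\{\alpha_0>0\}$ and $\Omega^-=\Omega\cap\{\alpha_0<0\}$. Define
$$a(X)=\frac{\gamma\{p\in\Omega^+:X(p)=X\}}{\gamma(\Omega^+)},\qquad b(Y)=\frac{\gamma\{p\in\Omega^-:Y(p)=Y\}}{\gamma(\Omega^+)}.$$

*Feasibility.* The reflection exchanging $u_0$ and $u_k$ is
$$\sigma_kp=p+(\alpha_0(p)-\alpha_k(p))(u_k-u_0).$$
It preserves $\gamma$ and $\Omega$, and it exchanges $\alpha_0$ and $\alpha_k$.

Let $p\in\Omega^+$ with $k\notin X(p)$. Then $\beta_k(p)\le0$, so $\alpha_k(p)<0<\alpha_0(p)$. Hence $\sigma_kp\in\Omega^-$. Also $\beta_k(\sigma_kp)=\beta'_k(p)>4\varepsilon$, so $k\in Y(\sigma_kp)$. For $j\ne k$,
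$$\beta_j(\sigma_kp)-\beta_j(p)=(\alpha_0(p)-\alpha_k(p))(\langle u_j,u_k\rangle-\varepsilon)\le0.$$
If such a $j$ lies in $Y(\sigma_kp)$, then $\beta_j(p)\ge\beta_j(\sigma_kp)>0$, and so $j\in X(p)$. Therefore $Y(\sigma_kp)\setminus X(p)=\{k\}$.

For $k\notin X$, set
$$f_k(X,Y)=\frac{\gamma\{p\in\Omega^+:X(p)=X,\ Y(\sigma_kp)=Y\}}{\gamma(\Omega^+)}.$$
Since $\sigma_k$ is a measure-preserving bijection, these functions show that $(a,b)$ is feasible.

*Memory.* If $k\in X(p)$, then $\beta_k(p)>-4\varepsilon$ or $\beta'_k(p)\le8\varepsilon$. Under $\gamma$, the variables $\alpha_0$ and $\alpha_k$ are independent. Each has density at most $1/2$ and mean absolute value at most $1+|\theta|$. Hence
$$\gamma\{\alpha_0>0,\ \beta_k>-4\varepsilon\}\le\mu_0^2+\tfrac\varepsilon2(5+|\theta|),$$
$$\gamma\{\alpha_0>0,\ \beta_k'\le8\varepsilon\}\le\tfrac\varepsilon2(9+|\theta|).$$
For $\varepsilon\le\mu/4$ it follows that
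$$\sum_{X\ni k}a(X)\le\frac{\mu_0^2+(7+|\theta|)\varepsilon}{\mu_0-\varepsilon}\le\mu_0+C_1\varepsilon,$$
where $C_1=C_1(\mu)$ works for all $\mu_0\in[\mu/2,\mu]$. Choose $\mu_0=\mu-C_1\varepsilon$. This lies in the required interval once $\varepsilon_0$ is small.

*Load and size.* We have
$$\sum_Yb(Y)\le\frac{1-\mu_0}{\mu_0-\varepsilon}=R^*+O(\varepsilon).$$
Let $T=|\operatorname{supp}a|+|\operatorname{supp}b|$. The sets $X(p)$ and $Y(p)$ depend only on $\hat p$, so $\ln T=O(n\ln(n/\varepsilon))$.

Each of them is also determined by the membership of $\hat p$ in at most $2K$ fixed half-spaces. The standard bound for hyperplane arrangements gives $T\le2\sum_{i\le n+1}\binom{2K}i$. Hence $\ln T=O(n\ln(2+K/n))$.

Apply Lemma 5(ii) with $F=q\lceil KT/\varepsilon\rceil$. ∎

**Proof of Theorem 2(a).** Let $\eta=c\varepsilon$ with $c=c(\mu)$ small, and let $n=\lceil4\eta^{-2}\ln K\rceil$. Choose $K$ independent uniform vectors in $\{\pm n^{-1/2}\}^n$. By Hoeffding's inequality, a given inner product exceeds $\eta$ with probability at most $e^{-n\eta^2/2}\le K^{-2}$. So some choice has all pairwise inner products at most $\eta$. Apply Proposition 6 with $\eta$, using the first term of the minimum. ∎

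**Proof of Theorem 2(b).** We use the spherical codes that Cameron, Goethals and Seidel [14] obtain from generalized quadrangles.

For every prime power $s$ there is a generalized quadrangle of order $(s,s^2)$. Its collinearity graph has $(s+1)(s^3+1)$ vertices and degree $s(s^2+1)$. On vectors orthogonal to the all-ones vector $\mathbf 1$, its adjacency matrix $M$ has only the eigenvalues $s-1$ and $-(s^2+1)$ [15].

With $J$ the all-ones matrix, put
$$G=I-\frac1sM+\frac1{s^2}(J-I-M).$$
Substitution shows that $G$ vanishes on $\mathbf 1$ and on the $(s-1)$-eigenspace. On the remaining eigenspace it has eigenvalue $(s+1)^2/s$. So $G$ is positive semidefinite, and its trace shows that its rank is $s(s^2-s+1)\le s^3$. It is therefore the Gram matrix of more than $s^4$ unit vectors in $\mathbb R^{s^3}$ with pairwise inner products at most $s^{-2}$.

Let $C=C(\mu)\ge1$ be large, and let $s$ be the least power of two with $s^2\ge CK/d$. Since $d\le\sqrt K$, we have $s^4\ge K$. Apply Proposition 6 to $K$ of the vectors, with $\varepsilon=s^{-2}$ and $n=s^3=\Theta((K/d)^{3/2})$.

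The gain is at least $t-O(K/s^2)$, which is at least $t-d$ for large $C$. The second term of the minimum gives the claimed size. The term $\ln(K/\varepsilon)=O(\ln K)$ is absorbed because $n\ge K^{3/4}$. ∎

## 6. Proof of Theorem 3

Call the rows and symbols *vertices*, and let $V=F+S$. Let $B_v\subseteq[K]$ be the set attached to vertex $v$ in Section 3. Row sets have mean size $t$, and symbol sets have mean size $g$. The number of unstarred cells is $F(K-t)=Sg$. For a uniformly random vertex $v$,
$$\kappa:=\mathbb E|B_v|=\frac{Ft+Sg}{V}=\frac K{1+R}.$$

### Step 1: an entropy inequality

This step is in the spirit of the area theorem for erasure channels [16], except that we reveal only elements of the set.

For $0<\lambda<1$, form $A\subseteq B_v$ by deleting each element independently with probability $\lambda$. Put $N=|B_v\setminus A|$, so that $\mathbb EN=\lambda\kappa$. Define
$$W_\lambda(A)=\sum_{v':\,B_{v'}\supseteq A}\lambda^{|B_{v'}|-|A|}.$$
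Given $A$, a vertex $v$ with $B_v\supseteq A$ has posterior probability $w(v)=\lambda^{|B_v|-|A|}/W_\lambda(A)$. For $k\notin A$, let
$$p_k=\Pr(k\in B_v\mid A)=\frac{\lambda W_\lambda(A\cup\{k\})}{W_\lambda(A)}.$$
Then $\sum_{k\notin A}p_k=\mathbb E[N\mid A]$. Put
$$H(\lambda)=\mathbb E\sum_{k\notin A}p_k\ln\frac1{p_k},\qquad\Phi(\lambda)=\mathbb E\ln W_\lambda(A).$$
As $\lambda\to1$, $\Phi(\lambda)\to\ln V$. Since $W_\lambda(A)\ge\lambda^N$, we have $\Phi(\lambda)\ge\kappa\lambda\ln\lambda$, and this lower bound tends to $0$ as $\lambda\to0$.

The derivative of $\Phi$ has two parts. Differentiating $W_\lambda$ contributes $\mathbb EN/\lambda=\kappa$. Differentiating the product law of $A$ given $v$ contributes
$$\frac1\lambda\,\mathbb E\sum_{k\in B_v\setminus A}\ln\frac{W_\lambda(A)}{W_\lambda(A\cup\{k\})}
=\frac1\lambda\,\mathbb E\sum_{k\notin A}p_k\ln\frac\lambda{p_k}.$$
So $\Phi'(\lambda)=\kappa(1+\ln\lambda)+H(\lambda)/\lambda$. As $\int_0^1(1+\ln\lambda)\,d\lambda=0$, we obtain
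$$\ln V\ge\int_0^1\frac{H(\lambda)}\lambda\,d\lambda.\tag{6}$$

### Step 2: using the matchings

Let $\rho=\Pr(v\text{ is a row}\mid A)$. For $k\in B_v$, define a row $v^k$ as follows. If $v$ is a row, then $v^k=v$. If $v$ is a symbol, then $v^k$ is the row matched to it in column $k$.

For fixed $k$, this map is injective. It is injective on each kind of vertex, images of rows contain $k$, and images of symbols do not. By (3), $B_{v^k}\supseteq B_v\setminus\{k\}$.

Put $\delta_k(v)=|B_{v^k}|-|B_v|$. For $k\notin A$, these two facts give
$$\rho\ge\sum_{v:\,B_v\supseteq A\cup\{k\}}w(v)\lambda^{\delta_k(v)}.$$
The weights $w(v)$ in this sum total $p_k$. When $p_k>0$, Jensen's inequality yields
$$p_k\ln\frac1{p_k}\ge p_k\ln\frac1\rho+(\ln\lambda)\sum_{v:\,B_v\supseteq A\cup\{k\}}w(v)\delta_k(v).$$
Sum over $k\notin A$ and take expectations:
$$H(\lambda)\ge\mathbb E\Big[N\ln\frac1\rho\Big]+\Delta\,\lambda\ln\lambda,\qquad
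\Delta:=\frac1V\sum_v\sum_{k\in B_v}\delta_k(v).\tag{7}$$
Terms with $N=0$ are read as zero. If $N>0$, then $\rho>0$.

### Step 3: estimating the two terms

Let $\tau\ge0$ be defined by
$$V\tau^2=\sum_{\text{rows}}(|B_v|-t)^2+\sum_{\text{symbols}}(|B_v|-g)^2.$$
Counting over unstarred cells gives
$$V\Delta=\sum_{\text{rows}}|B_v|(K-|B_v|)-\sum_{\text{symbols}}|B_v|^2.$$
Therefore
$$\Delta=\kappa(1-\mu)(t-g)-\tau^2.\tag{8}$$
Each unstarred cell contributes at least $-1$ to $V\Delta$, so $\Delta\ge-\kappa(1-\mu)$. With (8), this recovers $g\le t+1$.

Next, $\bar\rho:=\mathbb E\rho=1/(1+R)$, and $\operatorname{Var}\rho\le\bar\rho(1-\bar\rho)=R\bar\rho^2$. The tangent bound $\ln(1/\rho)\ge\ln(1+R)+1-\rho/\bar\rho$ gives
$$\mathbb E\Big[N\ln\frac1\rho\Big]\ge\lambda\kappa\ln(1+R)-\frac{\operatorname{Cov}(N,\rho)}{\bar\rho}.\tag{9}$$
We have $\operatorname{Var}N=\lambda(1-\lambda)\kappa+\lambda^2\operatorname{Var}|B_v|$ and $\operatorname{Var}|B_v|\le\tau^2+(t-g)^2/4$. By Cauchy–Schwarz,
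$$\frac{\operatorname{Cov}(N,\rho)}{\bar\rho}\le\sqrt R\Big(\sqrt{\lambda\kappa}+\lambda\tau+\frac\lambda2|t-g|\Big).$$
Insert these estimates into (6), integrate, and use $\tau^2-\sqrt R\,\tau\ge-R/4$. The result is
$$\ln V\ge\kappa\big[\ln(1+R)-(1-\mu)(t-g)\big]-\sqrt R\Big(2\sqrt\kappa+\frac{|t-g|}2\Big)-\frac R4.\tag{10}$$

*Duality.* Steps 1–3 used only the $K$ bijections satisfying (3), with $t$ and $g$ the mean set sizes and $\mu=t/K$. This structure is preserved when we exchange rows with symbols and complement every set. The exchange replaces $(t,g,R)$ by $(K-g,K-t,1/R)$, and it preserves $V$ and $t-g$. So all the inequalities above also hold for the dual parameters.

### Step 4: conclusion

Suppose $g\ge t-1$. We may assume $K$ is large, since bounded $K$ is absorbed by the error terms. Then $|t-g|\le1$, $R=R^*+O(1/K)$, $\kappa=t+O(1)$ and $\ln V=\ln F+O(1)$. So (10) becomes
$$\ln F\ge K\mu\Big[\ln\frac1\mu-(1-\mu)(t-g)\Big]-O(\sqrt K).\tag{11}$$
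By duality, (11) also holds with $\mu$ and $1-\mu$ exchanged and $t-g$ unchanged.

(a) Here $g\ge t$, so (11) and its dual give the claim.

(b) Every set has size $t$. Hence $\Delta=0$, $\kappa=t$ and $N=t-|A|$. Moreover $|A|$ is independent of $v$, so $\mathbb E[\rho\mid |A|]=\bar\rho$ and $\operatorname{Cov}(N,\rho)=0$. Now (6), (7) and (9) give $\ln V\ge t\ln(1/\mu)$. Duality gives $\ln V\ge(K-t)\ln\frac1{1-\mu}$. Finally, $F=\mu V$.

(c) Keep only $K'=\min\{K,\lfloor1/\varepsilon\rfloor\}$ columns. This preserves $F$ and $\mu$ and does not increase the load. The new gain is at least $K'\mu/(1+\varepsilon)\ge K'\mu-1$. Apply (11) to the smaller array, and note that $\ln(1/\mu)>1-\mu$. ∎

## 7. What remains open

At load $R^*$, the optimal exponent for PDAs lies between $L(\mu)$ and $E(\mu)$. These agree at $\mu=1/q$ and $\mu=1-1/q$; I have not determined the exponent elsewhere.

A bounded loss of gain forces exponential $F$ by Theorem 3(c), while a loss of $\omega(K^{1/3})$ does not. The range in between is unresolved. The results here also do not decide whether constant load is possible with polynomial $F$.
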